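\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ul}[1]{\|#1\|_{\mathrm{ul}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Spreading below the linear speed in a Swift-Hohenberg equation coupled to a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

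\begin{document}
\maketitle

\begin{abstract}
We study the spreading of localized perturbations in a Swift-Hohenberg equation coupled to a conservation law with advection. Close to a supercritical Turing instability, marginal stability predicts that the pattern spreads at the linear spreading speed, which is also widely regarded as a lower bound. We prove that this prediction fails when the conserved quantity is transported fast enough. For an open and dense set of compactly supported data, the upstream edge of the pattern travels at the linear speed, while the downstream edge is strictly slower. The relative deficit does not vanish at onset. The result is unconditional if the coupling saturates at some level, which can be arbitrarily high. Without saturation, it holds for the solutions that stay below this level. The slowdown is caused by a deficit of the conserved quantity, which is produced by the growing pattern and overtakes the front. The proof uses neither a comparison principle nor the stability of the pattern.
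\end{abstract}

\section{Introduction}

When a homogeneous state of an extended system loses stability, a localized perturbation grows into a patch of pattern, which expands behind two invading fronts. The basic question about this process is how fast the fronts move. The marginal stability conjecture \cite{DL83,vS03} answers it in terms of the linear spreading speed $c_*$, the speed at which the instability spreads in the linearized equation. A front is expected to travel either at $c_*$ (a pulled front) or faster (a pushed front), but never slower, see \cite[Section 2.2]{ESS04}. Close to a supercritical bifurcation it is expected to be pulled. For the Swift-Hohenberg equation, $c_*$ is a rigorous upper bound \cite{CE02,ESS04}. Selection theorems that need no comparison principle are proved in \cite{AS22,A23} for rigid pulled fronts and in \cite{ACR26} for pushed pattern-forming fronts; see \cite{AHS25} for a survey.

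Many pattern-forming systems, such as fluid layers with a free surface, also carry a conserved quantity \cite{MC00}. For Swift-Hohenberg models of this situation, Hilder \cite{H20,H22} constructed families of modulating traveling fronts, building on \cite{CE86,EW91,HS99}. These results leave open which speed is chosen by localized data. We show that the expected answer can be wrong. Our starting point is the system
\begin{subequations}\label{eq:orig}
\begin{align}
\partial_t u&=-(1+\partial_x^2)^2u+\eps^2u+uv-u^3,\\
\partial_t v&=(\partial_x^2+c_v\partial_x)(v+\gamma u^2),
\end{align}
\end{subequations}
on the real line, with $\gamma\in(-1,0)$. For $c_v=0$ this is the model of \cite{H20}. In general it is the model of \cite{H22} with $\gamma_1=\gamma$ and $\gamma_2=c_v\gamma$, and without the dispersive terms in the $u$-equation. Its periodic equilibria do not depend on $c_v$ and bifurcate supercritically \cite{H20}.

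As in \cite{H20}, we introduce $w=v+\gamma u^2$. We measure $x$, $t$, $u$ and $(v,w)$ in units of $\eps^{-1}$, $\eps^{-2}$, $\eps(1+\gamma)^{-1/2}$ and $\eps^2$, and set
\[
\sigma=-\frac{c_v}{\eps},\qquad g=-\frac{\gamma}{1+\gamma}>0,\qquad \Lambda=\frac1\eps(1+\eps^2\partial_x^2).
\]
Then \eqref{eq:orig} becomes the case $F(w)=w$ of
\begin{subequations}\label{eq:sys}
\begin{align}
\partial_tu&=-\Lambda^2u+u+F(w)u-u^3,\label{eq:u}\\
\partial_tv&=\partial_x^2w-\sigma\partial_xw,\qquad w=v-gu^2.\label{eq:v}
\end{align}
\end{subequations}
We work with couplings that saturate at some level $H>0$, that is,
\begin{equation}\label{eq:F}
F\in C^\infty(\R),\qquad F(w)=w\ \text{ for }w\le0,\qquad 0\le F'\le1,\qquad F\le H.
\end{equation}
This allows $F(w)=w$ for all $w\le H-1$. For $\sigma>0$ the conserved quantity is carried to the right, which we call downstream.

\subsection{Linear spreading speed and the precursor}\label{sec:lin}

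The linearization of \eqref{eq:sys} about $(u,v)=(0,0)$ is diagonal. In the space with weight $e^{\eta x}$ its $u$-component grows at the rate $1+4\eta^2+8\eps^2\eta^4$, which gives the classical formula \cite{DL83,CE02}
\[
c_*=\min_{\eta>0}\frac{1+4\eta^2+8\eps^2\eta^4}{\eta}=4+O(\eps^2),\qquad c_*\ge4.
\]
The minimum is attained at $\eta_*=\frac12+O(\eps^2)$, and the fastest growing wave number in this weight is $k_*=\eps^{-1}(1+3\eps^2\eta_*^2)^{1/2}$. The $v$-component decays pointwise in every frame. Hence $c_*$ is the linear spreading speed of the full system in both directions, in the sense of \cite[Definition 2.2]{AHS25}.

The following heuristic shows what this calculation misses. Rolls have $u^2\approx2/3$ on average, so $\int u^2$ grows at a rate close to $16/3$. Since $\int v$ is conserved, $\int w$ decreases at a rate close to $16g/3$. If $\sigma\gg4$, this deficit is swept through the downstream edge and forms a plateau $w\approx-16g/(3\sigma)$ ahead of it, which we call the \emph{precursor}. The downstream edge then invades a less unstable medium, and should move with speed
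\begin{equation}\label{eq:heur}
4\sqrt{1+w}\approx4-\frac{32g}{3\sigma}.
\end{equation}

\subsection{Spreading speeds: strategy, challenges and results}

We prove that there is a slowdown at least of the order suggested by \eqref{eq:heur}. The downstream and upstream spreading speeds of the pattern are
\[
c_\pm=\inf\big\{c\in\R:\ \norm{u(t)}_{L^2(\pm x>ct)}\to0\text{ as }t\to\infty\big\}.
\]
The initial data are taken from $\cX=C_c^\infty(\R)\times C_c^\infty(\R)$, with the norm
\begin{equation}\label{eq:norm}
\norm{(u,v)}_{\cX}=\norm{u}_{H^2}+\norm{e^{\eta_*|x|}(u,v)}_{L^2}+\norm{(1+|x|)e^{\eta_*|x|}u}_{L^1}.
\end{equation}

The main difficulty is that the precursor records the history of the entire pattern, about which we know very little. We cannot perturb from a front in an exponentially weighted space either, since the conserved mode is unstable in the downstream weight, a situation called remnant instability in \cite{FHSS22}. We use instead that \eqref{eq:sys} dissipates an energy of phase-field type, cf.\ \cite{C86}, and proceed in three steps.

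\begin{enumerate}
\item The upstream edge has no precursor. We show that for generic data it releases energy at a rate that is bounded below independently of $\eps$, $g$ and $\sigma$.
\item An energy balance across the characteristics of \eqref{eq:v} turns the released energy into a deficit of $v$ of order $gt$ ahead of the pattern.
\item This controls the precursor only on average, and fluctuations of a medium tend to accelerate a front. We bound the fluctuations along an arbitrary path by the energy flux through that path. Optimizing over paths gives an exponential weight, adapted to the solution, in which the deficit outweighs the fluctuations.
\end{enumerate}

This leads to the following result, which combines Lemma \ref{lem:generic} with Theorems \ref{thm:up} and \ref{thm:down}.

\begin{theorem}\label{thm:main}
For every $H>0$ there exist $\sigma_0,g_0,\delta_0>0$ with the following property. Let $F$ satisfy \eqref{eq:F} and let
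\begin{equation}\label{eq:param}
\sigma\ge\sigma_0,\qquad 0<g\le g_0/\sigma,\qquad 0<\eps\le g^2\sigma^{-3}.
\end{equation}
Then there is an open and dense set $\cG\subset\cX$ such that every solution of \eqref{eq:sys} with initial datum in $\cG$ is global and satisfies
\begin{equation}\label{eq:result}
c_-=c_*\qquad\text{and}\qquad c_+\le c_*-\delta_0\frac g\sigma .
\end{equation}
If $(u_0,v_0)\in\cX$ and $\int e^{(ik_*-\eta_*)x}u_0\,dx\neq0$, then $\cG$ contains all sufficiently small positive multiples of $(u_0,v_0)$.
\end{theorem}

The deficit in \eqref{eq:result} is independent of $\eps$. In the original variables the linear prediction $4\eps$ is therefore wrong at leading order. Choosing $F$ equal to the identity on $(-\infty,H-1]$ and using uniqueness of solutions, we obtain a statement about the polynomial system \eqref{eq:orig}.

\begin{corollary}\label{cor:poly}
Let $H>1$, assume \eqref{eq:param}, and consider \eqref{eq:sys} with $F(w)=w$. For an open and dense set of data in $\cX$, either $w(t,x)>H-1$ at some point, or the solution is global and satisfies \eqref{eq:result}.
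\end{corollary}

\begin{remark}
Other mechanisms for anomalous speeds are known. Resonant interactions can make a front faster than $c_*$ \cite{FHS17}. Holzer and Scheel \cite{HS12} found a Lotka-Volterra front that is slower than a linear spreading speed, but that speed comes from a simple pole of the resolvent, whereas $c_*$ comes from the usual branch point. In staged invasions \cite{HS14,GL19} a fast component changes the medium ahead of a slow one, but the fast component is driven by an instability of its own. Here it is linearly neutral and is produced by the pattern that it slows down. To our knowledge, Theorem \ref{thm:main} is the first proof that a Turing instability can spread more slowly than its linearization.
\end{remark}

\begin{remark}
The result has three limitations. We do not prove a lower bound on $c_+$, so the constant in \eqref{eq:heur} remains a prediction. We do not exclude the first alternative in Corollary \ref{cor:poly}, although we expect that it does not occur for small data. Finally, the dispersive terms of \cite{H22}, and general $\gamma_1,\gamma_2$, destroy the energy balance and are not covered.
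\end{remark}

\subsection{Outline}

Section \ref{sec:energy} contains the energy balance and a priori bounds. The upstream edge is treated in Section \ref{sec:up} and the downstream edge in Section \ref{sec:down}.

\section{Energy balance and a priori bounds}\label{sec:energy}

From now on $F$ satisfies \eqref{eq:F}, $\eps$ and $g$ are small, and the initial datum lies in $\cX$. We write $\norm{\cdot}$ for the norm of $L^2(\R)$ and $\ul h=\sup_y\norm{h}_{L^2(y,y+1)}$. Constants $C$ depend only on $H$. Constants $C_0$ may also depend on the parameters and on a bound for the norm \eqref{eq:norm} of the datum, but never on time.

Let $\Phi(w)=\int_0^wF$. We abbreviate $F(w(t,x))$ and $\Phi(w(t,x))$ by $F$ and $\Phi$. By \eqref{eq:F},
\[
F\le w,\qquad |F|\le|w|,\qquad F^2\le2\Phi .
\]
We set $q=\Lambda u$ and
\[
e=\frac{q^2}2-\frac{u^2}2+\frac{u^4}4,\qquad \cE=e+\frac{\Phi}{2g},\qquad E(t)=\int\cE\,dx,\qquad D(t)=\int\Big(u_t^2+\frac{F'(w)w_x^2}{2g}\Big)dx .
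\]
Note that $\cE\ge e\ge-u^2/2$ and $\norm{F_x}^2\le2gD$.

System \eqref{eq:sys} is a semilinear parabolic equation for $(u,v)$ in $H^2\times L^2$. By standard theory \cite{He81}, it has a unique local solution, which depends continuously on the datum in this space. For data in $\cX$ the solution is smooth and decays, with all derivatives, faster than any exponential, locally uniformly in time. This justifies the integrations by parts below.

\begin{lemma}\label{lem:energy}
Let $\zeta(t,x)$ be bounded, with bounded derivatives $\zeta_t,\zeta_x,\zeta_{xx}$. If $\zeta\ge0$, then
\begin{equation}\label{eq:local}
\frac d{dt}\int\zeta\cE\le\int\zeta_te+\frac1{2g}\int(\zeta_t+\sigma\zeta_x+\zeta_{xx})\Phi+\eps\int(2\zeta_xq_x+\zeta_{xx}q)u_t .
\end{equation}
Moreover, $E'=-D$.
\end{lemma}
\begin{proof}
We have $\Lambda(\zeta q)=\zeta\Lambda q+\eps(2\zeta_xq_x+\zeta_{xx}q)$. Hence \eqref{eq:u} gives
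\[
\int\zeta e_t=-\int\zeta u_t^2+\int\zeta Fuu_t+\eps\int(2\zeta_xq_x+\zeta_{xx}q)u_t,
\]
while \eqref{eq:v} gives $\Phi_t=\Phi_{xx}-\sigma\Phi_x-F'(w)w_x^2-2gFuu_t$. The terms $Fuu_t$ cancel in $\int\zeta\cE_t$, and both claims follow.
\end{proof}

Since $\norm{u(t)}\le e^{(1+H)t}\norm{u(0)}$, the decay of $E$ bounds $u$ in $H^2$ on finite time intervals, and then \eqref{eq:v} bounds $v$ in $L^2$. Thus all solutions are global. The next lemma extends the weighted estimate of \cite{CE02,ESS04} to variable weights.

\begin{lemma}\label{lem:weight}
Let $p=\psi_x\in C_b^2(\R)$ and $U=e^\psi u$. Then
\[
-\int e^{2\psi}u\Lambda^2u\le-\frac12\norm{\Lambda U}^2+\int(4p^2+\eps^2C_p)U^2,
\]
where $C_p=17\norm p_\infty^4+\norm{p_x}_\infty^2+\norm{(p^2)_{xx}}_\infty$.
\end{lemma}
\begin{proof}
We have $e^\psi\Lambda e^{-\psi}=A-B$, where $A=\Lambda+\eps p^2$ is symmetric and $B=\eps(2p\partial_x+p_x)$ is skew. So the left-hand side equals $\norm{BU}^2-\norm{AU}^2$. Integrating by parts and using $\eps^2U_{xx}=\eps AU-(1+\eps^2p^2)U$, we find
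\[
\norm{BU}^2=\int\big(4p^2+4\eps^2p^4+\eps^2p_x^2+\eps^2(p^2)_{xx}\big)U^2-4\eps\int p^2U\,AU .
\]
Completing the square yields
\[
\norm{BU}^2-\norm{AU}^2=-\norm{(\Lambda+3\eps p^2)U}^2+\int\big(4p^2+8\eps^2p^4+\eps^2p_x^2+\eps^2(p^2)_{xx}\big)U^2 .
\]
Finally, $\norm{(\Lambda+3\eps p^2)U}^2\ge\frac12\norm{\Lambda U}^2-9\eps^2\norm{p^2U}^2$.
\end{proof}

\begin{lemma}\label{lem:apriori}
We have $\ul u\le C_0$ for $t\ge0$. For $t\ge1$,
\begin{equation}\label{eq:ul}
\ul u\le C,\qquad \ul q^2+\ul{u^2}^2\le C(1+D)^{1/2},\qquad \eps^2\ul{q_x}^2\le C(1+D)^{3/4}.
\end{equation}
There is $c_1>0$, depending only on $H$, such that for all $t\ge0$
\begin{equation}\label{eq:linear}
\int_{|x|\ge c_1t}u^2\le C_0,\qquad \int(u^2+u^4+F^2)\,dx+\int_0^tD\le Ct+C_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=e^{2\psi}=\operatorname{sech}(x-x_0)$, so that $|\zeta_x|,|\zeta_{xx}|\le\zeta$. Lemma \ref{lem:weight} and $F\le2H-|F|$ give
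\begin{equation}\label{eq:L2loc}
\int\zeta uu_t+\frac12\norm{\Lambda(e^\psi u)}^2+\int\zeta(|F|u^2+u^4)\le C\int\zeta u^2 .
\end{equation}
Thus $y=\int\zeta u^2$ satisfies $y'\le Cy-2y^2/\pi$, which proves both bounds on $\ul u$. For $t\ge1$ it follows that the nonnegative terms in \eqref{eq:L2loc} are at most $C(1+D)^{1/2}$. We use the identity
\begin{equation}\label{eq:interp}
\eps^2\int\zeta h_x^2=\int\zeta h^2-\eps\int\zeta h\Lambda h+\frac{\eps^2}2\int\zeta_{xx}h^2,
\end{equation}
which also holds with $\zeta=1$. In the notation of the previous proof it shows that $\norm{e^\psi q}=\norm{(A-B)U}\le C(\norm{\Lambda U}+\norm U)$. This proves the second bound in \eqref{eq:ul}. With $h=u$ we then get $\eps^2\ul{u_x}^2\le C(1+D)^{1/4}$, and hence $\eps\norm u_\infty^2\le C(1+D)^{1/8}$.

Next, \eqref{eq:interp} with $h=q$ and \eqref{eq:u} give
\[
\eps^2\int\zeta q_x^2\le2\int\zeta q^2+\eps\int\zeta q(u_t-u+u^3)-\eps\int\zeta Fuq .
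\]
In the last term we write $\eps q=u+\eps^2u_{xx}$ and integrate by parts:
\begin{align*}
-\eps\int\zeta Fuq&=-\int\zeta Fu^2+\eps^2\int\zeta Fu_x^2+\eps^2\int(\zeta_xF+\zeta F_x)uu_x\\
&\le2\int\zeta|F|u^2+2H\eps^2\int\zeta u_x^2+C\eps^2\norm u_\infty\norm{F_x}\,\ul{u_x}.
\end{align*}
By the bounds already obtained, each term is at most $C(1+D)^{3/4}$.

Finally, Lemma \ref{lem:weight} with $\psi=\pm x/4$ gives $\norm{e^{|x|/4}u}\le C_0e^{Ct}$. This proves the first part of \eqref{eq:linear}, and with \eqref{eq:ul} also $\norm u^2\le Ct+C_0$. The rest follows from $E(t)+\int_0^tD=E(0)$.
\end{proof}

\section{The upstream edge}\label{sec:up}

In this section we replace $x$ by $-x$. The upstream edge then moves to the right, and $\partial_tv=w_{xx}+\sigma w_x$. We assume only that $\sigma\ge-1$, and that $\eps$ and $g(1+|\sigma|)$ are smaller than an absolute constant. This determines $g_0$.

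We follow the classical idea that the nonlinearity acts on the leading edge like a Dirichlet boundary condition \cite{B83,HNRR13,AS22}. It was applied formally to pattern-forming fronts in \cite{ESS04}.

\subsection{Equations in the leading edge}

Write $\eta=\eta_*$ and $\xi=x-c_*t$. As functions of $(t,\xi)$, let
\[
U=e^{\eta\xi}u,\qquad V=e^{\eta\xi}v,\qquad f=(F-u^2)U,
\]
and define
\[
Q=\int e^{2\eta\xi}u^4,\qquad Y=Q+\norm V^2,\qquad N=\norm U^2+2\norm V_{H^{-1}}^2,
\]
where $\norm V_{H^{-1}}=\norm{(1-\partial_\xi^2)^{-1/2}V}$. Since $|f|\le(|V|+2e^{\eta\xi}u^2)|u|$, every function $h$ satisfies
\begin{equation}\label{eq:f}
\int|fh|\le3Y^{1/2}\norm{uh}.
\end{equation}
We have $U_t=\cL U+f$, where $\cL$ has the symbol
\[
\lambda(k)=-\eps^2(k^2-k_*^2)^2+ik\big(c_*+4\eta(1+\eps^2\eta^2-\eps^2k^2)\big).
\]
As $c_*=8\eta+32\eps^2\eta^3$, we get $\lambda(k_*+\kappa)=i\omega+\mu(\kappa)$ with $\omega\in\R$ and
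\[
\mu(\kappa)=-d\kappa^2-4\eps^2(k_*+i\eta)\kappa^3-\eps^2\kappa^4,\qquad d=4\eps^2k_*^2+12i\eta\eps^2k_*=4+O(\eps).
\]
The coefficients of $\mu$ are bounded uniformly in $\eps$. Let $\theta=k_*\xi+\omega t$, and let $e^{i\theta}Z$ be the projection of $U$ onto positive wave numbers. Thus $U=2\Re(e^{i\theta}Z)$ and $\norm U^2=2\norm Z^2$.

\begin{lemma}\label{lem:N}
We have
\begin{equation}\label{eq:Ndot}
2\int fU+2\frac d{dt}\norm V_{H^{-1}}^2\le-\frac Y2,\qquad N'\le-\frac12\big(\norm{Z_\xi}^2+Y\big).
\end{equation}
Moreover, for $t\ge1$ and $y\in\R$,
\begin{equation}\label{eq:half}
\norm Z_{L^2(-\infty,y)}\le Ce^{\eta y}+\norm{Z_\xi}.
\end{equation}
\end{lemma}
\begin{proof}
With $P(k)=(ik-\eta)^2+\sigma(ik-\eta)$, the Fourier transform of $V$ satisfies
\[
\hat V_t=\big(P(k)+c_*(ik-\eta)\big)\hat V-gP(k)\,\widehat{e^{\eta\xi}u^2}.
\]
The real part of the bracket is at most $-(1+k^2)$, and $|P(k)|\le C(1+|\sigma|)(1+k^2)$. Therefore $\frac d{dt}\norm V_{H^{-1}}^2\le-\norm V^2+Cg^2(1+|\sigma|)^2Q$. From $|F|\le|v|+gu^2$ we get $2\int fU\le\norm V^2-(1-2g)Q$. This proves the first inequality. The second follows because $\Re\lambda(k)\le-(k-k_*)^2$ for $k\ge0$.

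Let $n$ be the left-hand side of \eqref{eq:half}. We have $U^2=2|Z|^2+2\Re(e^{2i\theta}Z^2)$, and an integration by parts gives $|\int_{-\infty}^ye^{2i\theta}Z^2|\le2k_*^{-1}n\norm{Z_\xi}$. Since $k_*\ge4$, this yields $2n^2\le\norm U_{L^2(-\infty,y)}^2+n\norm{Z_\xi}$. Now use $\ul u\le C$.
\end{proof}

By \eqref{eq:Ndot}, $\int_t^\infty Y\le2N(t)$. A comparison with the Dirichlet heat flow gains a factor $t^{-1/2}$.

\begin{lemma}\label{lem:dirichlet}
For $t\ge1$ we have $\int_{2t}^{4t}Y\le Ct^{-1/2}N(t)$.
\end{lemma}
\begin{proof}
We may assume $N(t)>0$. Translating the solution in $x$ multiplies $N$ and $Y$ by the same constant and does not affect $\ul u$. So we may assume $N(t)=t^{3/2}$, and have to show $\int_{2t}^{4t}Y\le Ct$. By \eqref{eq:Ndot} there is $t_0\in[t,2t]$ at which $\norm{Z_\xi}^2+Y\le2t^{1/2}$.

Let $\chi$ be a smooth increasing function that vanishes for $\xi\le0$ and equals one for $\xi\ge1$. For $\tau\in[t_0,4t]$ set
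\[
A_0(\xi)=Z(t_0,\xi)-Z(t_0,-\xi),\qquad A(\tau)=e^{(1+\tau-t_0)d\partial_\xi^2}A_0,\qquad \tilde U=2\Re(e^{i\theta}\chi A),
\]
and $R=U-\tilde U$. We have $\norm{A_0'}\le Ct^{1/4}$ and $\norm{A(t_0)-A_0}\le C\norm{A_0'}$. With \eqref{eq:half} this gives $\norm{R(t_0)}\le Ct^{1/4}$. Let $B(\tau)=\max_{1\le j\le3}\norm{\partial_\xi^jA}_\infty$. By Plancherel's theorem,
\[
\int_{t_0}^{4t}B^4\le C\sup_\tau\norm{A_\xi}_{H^2}^2\int_{t_0}^{4t}\norm{A_{\xi\xi}}_{H^2}^2\le C\norm{A_0'}^4\le Ct .
\]
Since $A$ is odd, $|A|\le B|\xi|$. The residual splits as $(\partial_\tau-\cL)\tilde U=r_1+r_2$, where $r_1$ collects the terms with derivatives of $\chi$. It is supported in $[0,1]$ and satisfies $|r_1|\le CB$, so that $\int|r_1R|\le CB(1+B)$. The term $r_2$ contains only third and fourth derivatives of $A$. Hence
\[
\int_{t_0}^{4t}\norm{r_2}\le C\int_{t_0}^{4t}\frac{t^{1/4}}{1+\tau-t_0}\,d\tau\le Ct^{1/2}.
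\]
Furthermore, $\norm{u\tilde U}^2\le Q^{1/2}\norm{e^{-\eta\xi}\tilde U^2}\le CQ^{1/2}B^2$. By \eqref{eq:f} this gives $2\int|f\tilde U|\le CY^{3/4}B\le Y/4+CB^4$.

Now $R_\tau=\cL R+f-r_1-r_2$ and $\Re\lambda\le0$. By the first part of \eqref{eq:Ndot}, the quantity $\tilde N=\norm R^2+2\norm V_{H^{-1}}^2$ satisfies
\[
\tilde N'\le-\frac Y4+C(1+B^4)+2\norm{r_2}\tilde N^{1/2},\qquad \tilde N(t_0)\le Ct^{1/2}.
\]
Integration gives first $\sup\tilde N\le Ct$ and then $\int_{t_0}^{4t}Y\le Ct$.
\end{proof}

\subsection{The first moment}

The size of a solution of the Dirichlet heat equation is determined by its first moment. In our setting this role is played by
\begin{equation}\label{eq:a}
a=\int\xi e^{-ik_*\xi}U(0,\xi)\,d\xi+\int_0^\infty\!\!\int\xi e^{-i\theta}f\,d\xi\,dt .
\end{equation}
To study it, let $\varpi(\xi)=1+|\xi|+e^{-\xi/100}$ and
\[
\Gamma(t)=\int_0^t\!\!\int\varpi|f|,\qquad z(t,\kappa)=\int e^{-i\theta-i\kappa\xi}U\,d\xi,\qquad h(t,\kappa)=\int e^{-i\theta-i\kappa\xi}f\,d\xi .
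\]
For all complex $\kappa$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
z(t,\kappa)=e^{t\mu(\kappa)}G(t,\kappa),\qquad G(t,\kappa)=z(0,\kappa)+\int_0^te^{-\tau\mu(\kappa)}h(\tau,\kappa)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:moment}
For $t\ge1$ we have $\Gamma(\infty)-\Gamma(t)\le C_0t^{-2/5}$, so that $a$ is well defined. Furthermore,
\begin{equation}\label{eq:Nsharp}
\limsup_{t\to\infty}t^{3/2}N(t)\le C|a|^2,
\end{equation}
and
\begin{equation}\label{eq:source}
\liminf_{T\to\infty}T^{-1/2}\int_0^\infty te^{-t/T}\norm{f(t)}_{L^1}\,dt\ge\frac{|a|}C .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the source.} We split $\int\varpi|f|$ at $\xi=-10\log(1+t)$. On the right we use \eqref{eq:f}, $\ul u\le C_0$ and $N\le C_0$. On the left we use $\varpi e^{\eta\xi}\le C(1+t)^{-4}$ and $\norm{(F-u^2)u}_{L^1}\le C_0(1+t)$, which follows from \eqref{eq:linear}. This gives
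\[
\int\varpi|f|\,d\xi\le C_0(1+t)^{1/10}Y^{1/2}+C_0(1+t)^{-3}.
\]
Hence $\Gamma(2)\le C_0$, and by Lemma \ref{lem:dirichlet}
\begin{equation}\label{eq:Gamma}
\Gamma(4t)-\Gamma(2t)\le C_0t^{7/20}N(t)^{1/2}+C_0t^{-2},\qquad t\ge1 .
\end{equation}

\emph{Step 2: decay.} We apply Fourier splitting \cite{S85} to $Z_o(\xi)=Z(\xi)-Z(-\xi)$. Comparing $Z$ with its translate by $t^{1/4}$ and using \eqref{eq:half}, we find
\[
\norm Z\le\norm{Z_o}+2\norm Z_{L^2(-\infty,0)}\le\norm{Z_o}+Ce^{-\eta t^{1/4}}+4t^{1/4}\norm{Z_\xi}.
\]
For $t\ge L^2$ we have $\norm{Z_o}^2\le I(t)+4tL^{-2}\norm{Z_\xi}^2$, where
\[
I(t)=\int_{|\kappa|\le L/\sqrt t}|z(t,\kappa)-z(t,-\kappa)|^2\,d\kappa .
\]
If $L$ and $t_1$ are large absolute constants, it follows from \eqref{eq:Ndot} that $N\le CI+Ct^{-3}-\frac t2N'$ for $t\ge t_1$. Thus
\begin{equation}\label{eq:split}
(t^2N)'\le CtI+Ct^{-2},\qquad t\ge t_1 .
\end{equation}
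For $|\kappa|\le L/\sqrt t$ and $0\le\tau\le t$ we have
\begin{equation}\label{eq:mu}
|e^{\pm\tau\mu(\kappa)}|\le C,\qquad|e^{\pm\tau\mu(\kappa)}-e^{\pm\tau\mu(-\kappa)}|\le C\tau|\kappa|^3\le C|\kappa|\frac\tau t .
\end{equation}
Let $M=1+\norm{(1+|\xi|)U(0)}_{L^1}$. By \eqref{eq:duhamel} and \eqref{eq:mu}, $|z(t,\kappa)-z(t,-\kappa)|\le C(M+\Gamma(t))|\kappa|$. So \eqref{eq:split} gives $N(t)\le C_0(M+\Gamma(t))^2t^{-3/2}$. Together with $N\le C_0$ this implies $N^{1/2}\le C_0(M+\Gamma)^{1/2}t^{-3/8}$. Since $7/20<3/8$, summing \eqref{eq:Gamma} over dyadic times gives $\Gamma(2^j)\le C_0(M+\Gamma(2^j))^{1/2}$ for all $j\ge1$. Therefore
\begin{equation}\label{eq:GammaM}
\Gamma(\infty)\le C_0M^{1/2},
\end{equation}
where $C_0$ depends on the datum only through the first two terms of \eqref{eq:norm}. Consequently $N\le C_0t^{-3/2}$, and \eqref{eq:Gamma} yields the first claim.

\emph{Step 3: the constants.} For small $y>0$ we have $\Re\mu(-iy)\ge y^2$ and $|\mu(-iy)|\le5y^2$. On the other hand, $|z(t,-iy)|\le\int e^{-y\xi}|U|$ is bounded in $t$, because $\ul u$ and $\norm U$ are. So $G(t,-iy)\to0$ as $t\to\infty$. Since $|e^{-y\xi}-1|\le Cy\varpi$, dominated convergence turns this identity into
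\begin{equation}\label{eq:laplace}
z(0,0)+\int_0^\infty e^{-t\mu(-iy)}h(t,0)\,dt=ay+o(y),\qquad y\to0 .
\end{equation}
We subtract \eqref{eq:laplace} for $y$ and $2y$, use $|e^{-t\mu(-iy)}-e^{-t\mu(-2iy)}|\le Cty^2e^{-ty^2}$, and set $y=T^{-1/2}$. This proves \eqref{eq:source}.

By \eqref{eq:laplace} we also have $G(\infty,0)=0$. Dominated convergence and \eqref{eq:mu} then show that, as $t\to\infty$ and uniformly for $0<|\kappa|\le L/\sqrt t$,
\[
G(t,\kappa)\to0,\qquad\frac{G(t,\kappa)-G(t,-\kappa)}\kappa\to-2ia .
\]
Thus $|z(t,\kappa)-z(t,-\kappa)|\le(2|a|+o(1))|\kappa|$, and \eqref{eq:split} gives \eqref{eq:Nsharp}.
\end{proof}

\begin{lemma}\label{lem:generic}
The set $\cG$ of data with $a\ne0$ is open and dense in $\cX$. It contains all small positive multiples of $(u_0,v_0)$ if $\alpha(u_0):=\int e^{(\eta-ik_*)x}u_0\,dx\neq0$.
\end{lemma}
\begin{proof}
Write \eqref{eq:a} as $a=a_1+a_2$. The linear functional $a_1$ is continuous on $\cX$. We claim that $a_2$ is continuous along sequences that are bounded in $\cX$ and converge in $H^2\times L^2$ to an element of $\cX$. The contribution of large times is uniformly small by Lemma \ref{lem:moment}. On a finite time interval, the contribution of large $|\xi|$ is uniformly small by the estimates used in Step 1. On the remaining compact set, $f$ converges in $L^1$ by continuous dependence. This proves the claim, and $\cG$ is open.

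Suppose that a datum has $a=0$, and fix $\chi\in C_c^\infty(\R)$ with $\alpha(\chi)\ne0$. Add $\delta n^{-1}e^{-\eta n}\chi(\cdot-n)$ to its first component. This perturbation is $O(\delta)$ in $\cX$, uniformly in $n\ge1$, and tends to zero in $H^2$ as $n\to\infty$. The change of $a_2$ therefore tends to zero, while the modulus of the change of $a_1$ tends to $\delta|\alpha(\chi)|$. So $\cG$ is dense.

Finally, since $G(\infty,0)=0$, a translation of the datum multiplies $a$ by a nonzero number. So it suffices to consider the data $e^{-\eta n}(u_0,v_0)(\cdot-n)$ for large real $n$. For these, the first two terms of \eqref{eq:norm} are bounded and $M=O(n)$. By \eqref{eq:GammaM}, $|a|\ge n|\alpha(u_0)|-O(n^{1/2})>0$.
\end{proof}

\subsection{Spreading speed and release of energy}

By \eqref{eq:source}, the nonlinearity is persistently active at the upstream edge. Since the edge moves, this forces dissipation.

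\begin{theorem}\label{thm:up}
There is $\beta>0$, depending only on $H$, such that every solution with datum in $\cG$ satisfies $c_-=c_*$ and
\begin{equation}\label{eq:release}
\limsup_{t\to\infty}\frac{E(t)}t\le-\beta .
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dirichlet} and \eqref{eq:Nsharp}, for large $t$,
\begin{equation}\label{eq:Ysharp}
\int_{t/2}^{2t}Y\le C|a|^2t^{-2}.
\end{equation}
The bound on $N$ gives $c_-\le c_*$. Suppose that $\norm u_{L^2(x>ct)}\to0$ for some $c<c_*$. Then \eqref{eq:f} and \eqref{eq:linear} give $\norm f_{L^1}\le o(1)Y^{1/2}+C_0(1+t)e^{-\eta(c_*-c)t}$. By \eqref{eq:Ysharp} we get $\int_t^{2t}\norm f_{L^1}=o(t^{-1/2})$, which contradicts \eqref{eq:source}. Hence $c_-=c_*$.

We now bound $f$ by the dissipation. By H\"older's inequality,
\[
\norm f_{L^1}\le J_1+J_2Q^{1/4},\qquad J_1=\int e^{\eta\xi}|u|^3,\qquad J_2=\norm{e^{\eta\xi/2}w}_{L^{4/3}} .
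\]
Differentiating in the $x$-frame gives $J_1'+\eta c_*J_1\le3Q^{1/2}D^{1/2}$. In the same frame, $w_t=w_{xx}+\sigma w_x-2guu_t$. In the norm that defines $J_2$, the solutions of the homogeneous equation decay at least like $e^{-t/2}$, because $\eta^2/4-(\sigma+c_*)\eta/2\le-1/2$. Moreover, $\norm{e^{\eta\xi/2}uu_t}_{L^{4/3}}\le Q^{1/4}D^{1/2}$. Thus
\begin{align*}
J_1(t)&\le e^{-t/2}J_1(0)+3\int_0^te^{-(t-\tau)/2}Q^{1/2}D^{1/2}\,d\tau,\\
J_2(t)&\le e^{-t/2}J_2(0)+2g\int_0^te^{-(t-\tau)/2}Q^{1/4}D^{1/2}\,d\tau .
\end{align*}
We estimate $J_1$ in $L^1(t,2t)$ and $J_2$ in $L^{4/3}(t,2t)$ by Young's and H\"older's inequalities. Times $\tau<t/2$ contribute an exponentially small amount. With $\cD(t)=\int_0^tD$ and \eqref{eq:Ysharp}, we obtain for large $t$
\[
\int_t^{2t}\norm f_{L^1}\le C\Big(\int_{t/2}^{2t}Q\Big)^{1/2}\cD(2t)^{1/2}+e^{-t/8}\le\frac{C|a|}t\cD(2t)^{1/2}+e^{-t/8}.
\]
Inserting this into \eqref{eq:source} and dividing by $|a|$ gives, for large $T$,
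\[
\sum_{t=2^j,\ j\ge0}e^{-t/T}\cD(2t)^{1/2}\ge\frac{T^{1/2}}C .
\]
By \eqref{eq:linear}, the terms with $t\notin[T/L,LT]$ contribute at most $C(T/L)^{1/2}+C_0\log T$. For a large $L$ depending only on $H$, the remaining $O(\log L)$ terms therefore give $\cD(2LT)\ge T/C$ for all large $T$. Since $E=E(0)-\cD$, this proves \eqref{eq:release}.
\end{proof}

\begin{remark}
For $|\sigma|\le1$ this section applies to both edges. Hence $c_+=c_-=c_*$ for an open and dense set of data, provided that $g$ and $\eps$ are small. The slowdown below is thus an effect of the transport, and not of the coupling alone.
\end{remark}

\section{The downstream edge}\label{sec:down}

We return to the original orientation and assume \eqref{eq:param}. We increase $\sigma_0$ finitely many times, depending only on $H$. We shift time by one unit, so that \eqref{eq:ul} holds for all $t\ge0$. The constants $C_0$ may now depend on the solution. Let
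\[
m=\sigma^{-1/2},\qquad b=\sigma-4,\qquad s_0=\frac4m,\qquad k_m(x)=\frac1{\pi m}\operatorname{sech}\frac xm .
\]
The gain from the precursor will be of order $g/\sigma=gm^2$ per unit time, and all errors will be of order $gm^3$. We use the two local averages
\[
\av h=k_m*h,\qquad[h](x)=b\int_0^\infty e^{-by}\av h(x+y)\,dy .
\]
Since $|k_m'|\le k_m/m$ and $b\ge2/m$, they satisfy
\begin{equation}\label{eq:av}
[h]_x=b[h]-b\av h,\qquad [|h|]\le2\av{|h|},\qquad\av{h^2}\le Cm^{-1}\ul h^2 .
\end{equation}
The amount of the conserved quantity ahead of $x$ is measured by $\varphi(t,x)=\int_x^\infty[v]\,dy$. By \eqref{eq:v} and \eqref{eq:av},
\begin{equation}\label{eq:phi}
\varphi_t=\sigma[w]-[w]_x=b\av w+4[w],\qquad\varphi_x=-[w]-g[u^2].
\end{equation}

\subsection{Growth along paths}

We introduce the effective potential $W=\av F-m\av{u^2}$ and the cost of moving with velocity $s$,
\[
\ell(s)=\max_{0\le p\le1/(2m)}(ps-4p^2-1),\qquad\ell_0(s)=\ell(s)-\frac{s-4}2 .
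\]
The function $\ell_0$ is convex and nonnegative. It equals $1-s/2$ for $s\le0$ and $(s-4)^2/16$ for $0\le s\le s_0$. A \emph{path} is a Lipschitz function $X:[0,T]\to\R$, and its action is $\cA[X]=\int_0^T\ell_0(\dot X)\,dt$. We call a path \emph{slow} if $\dot X\le s_0$. Integrands along a path are evaluated at $(t,X(t))$. The constants below do not depend on the path.

A slow path is crossed by the characteristics of \eqref{eq:v}. This lets us bound $w$ along it by a flux of energy, in the spirit of \cite{GS01}.

\begin{lemma}\label{lem:flux}
Every slow path satisfies
\[
\mathcal I[X]:=\int_0^T(\sigma-\dot X)\av\Phi\,dt\le Cgm^{-1}(T+\cA[X])+C_0 .
\]
\end{lemma}
\begin{proof}
Take $\zeta(t,x)=\int_{x-X(t)}^\infty k_m$ in \eqref{eq:local}. Since $1/m\le(\sigma-s_0)/2$, we have $\zeta_t+\sigma\zeta_x+\zeta_{xx}\le-\frac12(\sigma-\dot X)k_m(x-X)$. Using $\eps\le m$, we get
\[
\frac d{dt}\int\zeta\cE\le\dot X\av e-\frac{\sigma-\dot X}{4g}\av\Phi+\av{(2\eps|q_x|+|q|)|u_t|}.
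\]
By \eqref{eq:ul} and \eqref{eq:av}, the last term is at most $Cm^{-1}(1+D)$, and $-C\le m\av e\le C(1+D)^{1/2}$. The formulas for $\ell_0$ then give $\dot X\av e\le Cm^{-1}(1+\ell_0(\dot X)+D)$ for either sign of $\dot X$. Now integrate in time, and use $\int\zeta\cE\ge-\frac12\norm u^2$ and \eqref{eq:linear}.
\end{proof}

\begin{lemma}\label{lem:path}
Every path satisfies
\[
\int_0^TW\,dt\le\frac{\varphi(T,X(T))}b+\cA[X]+Cgm^3T+C_0 .
\]
\end{lemma}
\begin{proof}
First let $X$ be slow. By \eqref{eq:phi},
\[
\frac d{dt}\varphi(t,X(t))=b\av w-(\dot X-4)[w]-g\dot X[u^2].
\]
Since $w-F\ge0$ and $2s_0\le b$, \eqref{eq:av} shows that $b\av{w-F}\ge(\dot X-4)[w-F]$. Also $g\dot X[u^2]\le2gs_0\av{u^2}\le bm\av{u^2}$. Therefore
\[
W\le\frac1b\frac d{dt}\varphi(t,X(t))+\frac2b|\dot X-4|\av{F^2}^{1/2}.
\]
The last term is at most $\frac14\ell_0(\dot X)+C\sigma^{-2}(\sigma-\dot X)\av\Phi$. For $\dot X\ge0$ this is Young's inequality. For $\dot X<0$ it follows from $4-\dot X\le4\ell_0(\dot X)$ and $2b^{-1}\av{F^2}^{1/2}\le\frac1{16}+16b^{-2}\av{F^2}$. As $\varphi(0,\cdot)$ is bounded, we obtain
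\begin{equation}\label{eq:slow}
\int_0^TW\,dt\le\frac{\varphi(T,X(T))}b+\frac14\cA[X]+C\sigma^{-2}\mathcal I[X]+C_0 .
\end{equation}

For a general path, set $\tilde X(t)=\max_{t\le\tau\le T}(X(\tau)-s_0(\tau-t))$. This is a slow path with $\tilde X\ge X$ and $\tilde X(T)=X(T)$. On each component of $S=\{\tilde X>X\}$, the path $\tilde X$ has slope $s_0$ and the mean slope of $X$ is at least $s_0$. Since $\ell_0$ is convex and increasing on $[4,\infty)$, Jensen's inequality gives
\[
\ell_0(s_0)|S|\le\cA[X],\qquad\cA[\tilde X]\le\cA[X].
\]
We have $W\le H$, $m\av{u^2}\le C$ and $\ell_0(s_0)\ge\sigma/2$. Hence, on $S$ and for large $\sigma$,
\[
W(t,X)-W(t,\tilde X)\le C+\av{F^2}^{1/2}(t,\tilde X)\le\frac14\ell_0(s_0)+C\sigma^{-2}(\sigma-s_0)\av\Phi(t,\tilde X).
\]
Together with \eqref{eq:slow} for $\tilde X$, this yields
\[
\int_0^TW(t,X)\,dt\le\frac{\varphi(T,X(T))}b+\frac12\cA[X]+C\sigma^{-2}\mathcal I[\tilde X]+C_0 .
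\]
By Lemma \ref{lem:flux}, the third term is at most $Cgm^3(T+\cA[X])+C_0$, and $Cgm^3\le1/2$.
\end{proof}

\subsection{Construction of the weight}

We convert Lemma \ref{lem:path} into a bound on $u$ by a weighted energy estimate of Agmon type \cite{Ag82}. The weight is the value function of a control problem, as in the Hamilton-Jacobi approach to front propagation \cite{ES89}. First we show that the short waves in $F$, which $W$ ignores, are harmless. Let $j(x)=m^{-1}j_1(x/m)$, where $j_1$ is a fixed smooth, even probability density supported in $[-1,1]$.

\begin{lemma}\label{lem:short}
Every real $U\in H^2(\R)$ satisfies
\[
\int(F-j*\av F)U^2\le\frac12\norm{\Lambda U}^2+Cgm^3(1+D)\norm U^2 .
\]
\end{lemma}
\begin{proof}
The kernel $j*k_m$ is even and has mass one. So its difference from the Dirac mass is the second derivative of a function $m\Theta(x/m)$ with a fixed $\Theta\in H^1(\R)$. It follows that $F-j*\av F=\vartheta_x$, where
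\[
\norm\vartheta_\infty\le Cm^{3/2}\norm{F_x},\qquad\norm{\vartheta_x}_\infty+\norm{\vartheta_{xx}}\le C\norm{F_x}.
\]
Let $\norm U=1$ and $n=\norm{\Lambda U}$. If $\eps n\ge1$, then $\int\vartheta_xU^2\le C\eps n\norm{F_x}$. If $\eps n\le1$, then \eqref{eq:interp} gives $\eps\norm{U_x}\le2$ and $\eps\norm U_\infty^2\le2$. In this case we use the identities
\[
(U^2+\eps^2U_x^2)_x=2\eps U_x\Lambda U,\qquad U^2-\eps^2U_x^2=\eps U\Lambda U-\eps^2(UU_x)_x,
\]
which imply
\[
2\int\vartheta_xU^2=-2\eps\int\vartheta U_x\Lambda U+\eps\int\vartheta_xU\Lambda U+\eps^2\int\vartheta_{xx}UU_x .
\]
In both cases we arrive at $\int\vartheta_xU^2\le C\big((m^{3/2}+\eps)n+\eps^{1/2}\big)\norm{F_x}$. The claim follows from Young's inequality, since $\norm{F_x}^2\le2gD$ and $\eps^{1/2}\le gm^3$ by \eqref{eq:param}.
\end{proof}

\begin{lemma}\label{lem:tail}
For all $T>0$ and $x\in\R$,
\begin{equation}\label{eq:tail}
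\norm{u(T)}_{L^2(x+1,\infty)}\le C_0\exp\Big(-\frac{x-4T}2+\frac{\varphi(T,x)}b+Cgm^3T\Big).
\end{equation}
\end{lemma}
\begin{proof}
Taking the infimum over all paths on $[0,t]$ with $X(t)=x$, define
\[
\Psi(t,x)=\inf\Big\{\frac{X(0)}2+\int_0^t\big(\ell(\dot X)-W\big)d\tau\Big\}=\frac{x-4t}2+\inf\Big\{\cA[X]-\int_0^tW\,d\tau\Big\}.
\]
By Lemma \ref{lem:path},
\begin{equation}\label{eq:Psi}
\Psi(T,x)\ge\frac{x-4T}2-\frac{\varphi(T,x)}b-Cgm^3T-C_0 .
\end{equation}

On $[0,T]\times\R$ the function $W$ is bounded and continuous. The function $\ell$ is nondecreasing, with Lipschitz constant $1/(2m)$. Adding to a path a linear ramp on a short final time interval therefore shows that $0\le\Psi_x\le1/(2m)$. Extending a path by a straight segment gives
\begin{equation}\label{eq:dpp}
\Psi(t+h,x+sh)\le\Psi(t,x)+h\ell(s)-\int_0^hW(t+\tau,x+s\tau)\,d\tau .
\end{equation}
Conversely, $\ell(s)\ge s_+/(2m)-m^{-2}-1$ and the bounds on $\Psi_x$ give $\Psi(t+h,x)\ge\Psi(t,x)-(m^{-2}+1+H)h$. Thus $\Psi$ is Lipschitz on $[0,T]\times\R$. At a point of differentiability, \eqref{eq:dpp} with $s=8\Psi_x$ yields $\Psi_t+4\Psi_x^2+1+W\le0$. By Jensen's inequality, the spatial mollification $\psi=j*\Psi$ satisfies
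\[
\psi_t+4\psi_x^2+1+j*W\le0,\qquad0\le\psi_x\le\frac1{2m}.
\]

Let $U=e^\psi u$. In Lemma \ref{lem:weight} we have $\eps^2C_p\le C\eps^2m^{-4}\le Cgm^3$. Hence
\[
\frac12\frac d{dt}\norm U^2\le-\frac12\norm{\Lambda U}^2+\int(F-j*\av F)U^2+\int\big(m\,j*\av{u^2}-u^2\big)U^2+Cgm^3\norm U^2 .
\]
By Young's convolution inequality,
\[
\int(j*\av{u^2})U^2\le\norm{e^{|\cdot|/(2m)}(j*k_m)}_{L^1}\norm{e^\psi u^2}^2\le C\int u^2U^2 .
\]
So the third term is nonpositive for large $\sigma$. Lemma \ref{lem:short} and \eqref{eq:linear} now give $\norm{U(T)}\le C_0e^{Cgm^3T}$. Since $\psi(T,y)\ge\Psi(T,x)$ for $y\ge x+1$, the claim follows from \eqref{eq:Psi}.
\end{proof}

\subsection{The precursor and the spreading speed}

The first term in the exponent of \eqref{eq:tail} is the linear prediction. It remains to show that the second is negative and of order $gT/\sigma$. With $\beta$ from Theorem \ref{thm:up}, set
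\[
\delta_0=\frac\beta4,\qquad\delta=\delta_0\frac g\sigma .
\]

\begin{lemma}\label{lem:precursor}
If \eqref{eq:release} holds, then $\varphi(T,(4-\delta)T)\le-b\delta T+C_0$ for all large $T$.
\end{lemma}
\begin{proof}
By \eqref{eq:phi} and \eqref{eq:av},
\[
\varphi_t+\sigma\varphi_x-\varphi_{xx}=-g\big(b\av{u^2}+4[u^2]\big)\le-gb\av{u^2}.
\]
Fix $(T,x)$ and let $K(t,y)=(e^{(T-t)\partial_y^2}k_m)(y-x+\sigma(T-t))$. Duhamel's formula gives
\begin{equation}\label{eq:phiK}
\varphi(T,x)\le C_0-gb\int_0^T\!\!\int Ku^2\,dy\,dt .
\end{equation}
In particular, $\varphi\le C_0$ everywhere. So \eqref{eq:tail} shows that
\begin{equation}\label{eq:crude}
\int_{y>(4+Cgm^3)T}u(T,y)^2\,dy\le C_0 .
\end{equation}

Now let $x=(4-\delta)T$, and apply \eqref{eq:local} on $[T/2,T]$ with $\zeta(t,y)=\int_{-\infty}^yK(t,\cdot)$. This function satisfies $\zeta_t+\sigma\zeta_y+\zeta_{yy}=0$, so the term with $\Phi$ vanishes. Since $|K_y|\le K/m$, we have $0\le-\zeta_t\le2\sigma K$, and hence $\int\zeta_te\le\sigma\int Ku^2$. By \eqref{eq:ul} and \eqref{eq:av}, the last term of \eqref{eq:local} is at most
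\[
\norm K_\infty^{1/2}D^{1/2}\Big(\int K(2\eps|q_y|+|q|)^2\Big)^{1/2}\le C_0(1+T-t)^{-1/4}(1+D)^{7/8}.
\]
By H\"older's inequality and \eqref{eq:linear}, its time integral is $O(T^{7/8})$. Thus
\begin{equation}\label{eq:balance}
\sigma\int_{T/2}^T\!\int Ku^2\ge\int\zeta\cE\Big|_{t=T}-\int\zeta\cE\Big|_{t=T/2}-o(T).
\end{equation}

At $t=T$, the function $\zeta$ decays exponentially to the left of $x$. So \eqref{eq:crude} and $\ul u\le C$ give, for large $\sigma$,
\[
\int\zeta\cE\ge-\frac12\int\zeta u^2\ge-C(\delta+gm^3)T-C_0\ge-\frac\beta8T-C_0 .
\]
At $t=T/2$, the probability density $K$ has variance $T+O(1)$ and mean $x-\sigma T/2$, which is less than $-c_1T$ for large $\sigma$. By Chebyshev's inequality, $1-\zeta\le C/T$ for $y\ge-c_1T/2$. With \eqref{eq:linear} and \eqref{eq:release} we obtain
\[
\int\zeta\cE\le E(T/2)+\frac12\int(1-\zeta)u^2\le-\frac\beta2T+o(T).
\]
Hence the right-hand side of \eqref{eq:balance} is at least $\beta T/4$ for large $T$. The claim now follows from \eqref{eq:phiK}.
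\end{proof}

\begin{theorem}\label{thm:down}
Assume \eqref{eq:param}. Every solution with datum in $\cG$ satisfies
\[
\norm{u(T)}_{L^2((4-\delta)T+1,\infty)}\le C_0e^{-\delta T/4}
\]
for all large $T$. In particular, $c_+\le4-\delta\le c_*-\delta_0g/\sigma$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:up}, Lemma \ref{lem:precursor} applies. At $x=(4-\delta)T$, the exponent in \eqref{eq:tail} is therefore at most
\[
\frac\delta2T-\delta T+Cgm^3T+C_0 .
\]
Since $gm^3=\delta m/\delta_0$, and $C$ and $\delta_0$ depend only on $H$, we have $Cgm^3\le\delta/4$ for $\sigma\ge\sigma_0$.
\end{proof}

Together with Lemma \ref{lem:generic} and Theorem \ref{thm:up}, this proves Theorem \ref{thm:main}.

\end{document}
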